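\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Holomorphic sectional curvature and the bottom of the spectrum]
{On the bottom of the spectrum of K\"ahler manifolds with holomorphic sectional curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete K\"ahler manifold of dimension $n\ge2$ whose holomorphic sectional curvature is at least $-4$. We show that the bottom of the spectrum of $X$ is at most $n^2$, and we prove two rigidity theorems for the case of equality. If $X$ is a Galois cover of a compact manifold, then it is complex hyperbolic. If $X$ is disconnected at infinity, then it is an explicit cusp over a compact Sasakian manifold with semi-positive transverse holomorphic sectional curvature, and every such cusp occurs. The corresponding theorems of Li--Wang and Munteanu require a lower bound for the bisectional or the Ricci curvature. The proof adapts Matsumura's splitting argument for MRC fibrations to the gradient of a $(2n+1)$-harmonic function.
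\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For a complete Riemannian manifold $X$, let
$$
\lambda(X):=\inf\Big\{\int_X|\nabla f|^2\ \Big|\ f\in C_c^\infty(X),\ \int_Xf^2=1\Big\}
$$
be the bottom of the spectrum. Cheng \cite{Che75} gave the sharp upper bound for $\lambda(X)$ under a lower bound for the Ricci curvature. In K\"ahler geometry the model is the complex hyperbolic space $\mathbb{CH}^n$. We normalize it to have holomorphic sectional curvature $H=-4$, so that $\Ric=-2(n+1)$ and $\lambda=n^2$. Li--Wang \cite{LW05,LW09} proved that $\lambda(X)\le n^2$ when the bisectional curvature of $X$ is bounded below by that of $\mathbb{CH}^n$, and they described the extremal manifolds with more than one end. Munteanu \cite{Mun09} obtained these results under the assumption $\Ric\ge-2(n+1)$. Under the same assumption, he showed in \cite{Mun10} that $\mathbb{CH}^n$ is the only universal cover of a compact K\"ahler manifold with $\lambda=n^2$. See \cite{CC26} for a recent survey.

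The bisectional hypothesis of Li--Wang implies both $\Ric\ge-2(n+1)$ and $H\ge-4$. The problem treated here is whether their theory survives under the second inequality alone. This inequality gives no control of the Ricci curvature, so the usual Bochner formula and the Laplacian comparison theorem are not available; the comparison theorems in \cite{NZ18} also need a bound for the orthogonal Ricci curvature. For compact manifolds with \emph{positive} holomorphic sectional curvature, the sharp bounds for the volume and for the first eigenvalue were found only recently \cite{DS26,FWY26}. As far as we know, the problem for a negative lower bound has remained open.

Our main result solves this problem. To state it, let $N$ be a complete Sasakian manifold of real dimension $2n-1$, with contact form $\eta$, transverse K\"ahler metric $g^T$, and transverse holomorphic sectional curvature $H^T$. We write $X_N$ for the complete K\"ahler manifold $\R\times N$ with
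\begin{equation}\label{eq-cusp}
g=dt^2+e^{4t}\eta^2+e^{2t}g^T,\qquad \omega=\tfrac12\,d(e^{2t}\eta).
\end{equation}
All manifolds are assumed to be connected. We say that $X$ is \emph{disconnected at infinity} if the complement of some compact set has at least two unbounded components.

\begin{theo}\label{m-thm}
Let $X$ be a complete K\"ahler manifold of dimension $n\ge2$ with $H\ge-4$.
\begin{enumerate}
\item We have $\lambda(X)\le n^2$.
\item Suppose that $X$ is a Galois cover of a compact K\"ahler manifold $M$, with the induced metric. If $\lambda(X)=n^2$, then $H\equiv-4$, and so $M$ is a quotient of $\mathbb{CH}^n$.
\item Suppose that $X$ is disconnected at infinity. If $\lambda(X)=n^2$, then $X$ is biholomorphic and isometric to $X_N$ for a compact Sasakian manifold $N$ with $H^T\ge0$. Conversely, every such $X_N$ has two ends and satisfies $H\ge-4$ and $\lambda(X_N)=n^2$.
\end{enumerate}
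\end{theo}

No other curvature bound is assumed. Some of the manifolds in (3) have Ricci curvature unbounded from below (see Remark \ref{rem-ex}), so they are not covered by the earlier theorems.

The proof follows the idea of Matsumura's structure theorem for projective manifolds with $H\ge0$ \cite{Mat22}. He divides a trace of curvature into the directions normal and tangent to the MRC fibration, and disposes of the tangent part by Stokes's theorem. Pseudo-effectivity of the canonical bundle of the base then forces equality. The normal vectors therefore minimize $H$, which gives a sign to the mixed curvatures and makes the second fundamental form vanish. Here the normal directions are replaced by the complex line spanned by the gradient of a $p$-harmonic function, and pseudo-effectivity is replaced by the inequality $\lambda(X)\ge n^2$.

We also borrow from other works. Munteanu \cite{Mun09} integrates K\"ahler identities over the level sets of a Green function. Integral formulas that involve only $H$ appear in \cite{ZZ23} for holomorphic forms and in \cite{WY25} for eigenfunctions. Sung--Wang \cite{SW14} use the $p$-Laplacian to prove spectral rigidity under Ricci bounds. The new ingredient is a Bochner formula for $p=2n+1$ which involves only $H$ and is sharp on $\mathbb{CH}^n$ (Theorem \ref{key-thm}).

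Theorem \ref{m-thm} is a consequence of the next two theorems. We call a smooth function $t$ a \emph{unit potential} if
$$
|\nabla t|=1\quad\text{and}\quad \nabla^2t(w,w)+\nabla^2t(Jw,Jw)=2|w|^2\ \text{ for every tangent vector }w.
$$
Busemann functions on $\mathbb{CH}^n$ are examples. The first theorem is the analytic part of the proof.

\begin{theo}\label{main-thm}
Let $X$ be a complete K\"ahler manifold of dimension $n\ge2$ with $H\ge-4$ and $\lambda(X)\ge n^2$. Then $\lambda(X)=n^2$. If moreover $X$ is a Galois cover of a compact K\"ahler manifold, or is disconnected at infinity, then $X$ has a unit potential.
\end{theo}

The second is the geometric part.

\begin{theo}\label{mainn-thm}
A complete K\"ahler manifold of dimension $n\ge2$ with $H\ge-4$ and with a unit potential is biholomorphic and isometric to $X_N$ for a complete Sasakian manifold $N$ with $H^T\ge0$.
\end{theo}

\section{Preliminaries}\label{sec2}

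We write $g=\ip{\cdot}{\cdot}$ and $\omega=\ip{J\cdot}{\cdot}$. Our curvature conventions are $R(w,w')=[\nabla_w,\nabla_{w'}]-\nabla_{[w,w']}$ and $H(e)=\ip{R(Je,e)e}{Je}$ for a real unit vector $e$. Integrals are taken with respect to the Riemannian measure $dV$ unless another measure is indicated. For $R\ge1$, let $\psi_R$ be a Lipschitz cut-off function with compact support which equals $1$ on the ball of radius $R$ about a fixed point and satisfies $0\le\psi_R\le1$ and $|\nabla\psi_R|\le1/R$.

\subsection{Curvature and Sasakian cusps}\label{subsec2-1}

Let $R_0$ be the algebraic K\"ahler curvature tensor with constant holomorphic sectional curvature $-4$. The following property of minimizers is a form of \cite[Lemma 4.1]{Yan18}.

\begin{lemm}\label{min-lem}
If $H\ge-4$ at a point and $H(e)=-4$, then $\Ric(e,e)\ge-2(n+1)$.
\end{lemm}

\begin{proof}
Put $R':=R-R_0$ and $\epsilon:=e-\sqrt{-1}Je$, and let $w$ be a $(1,0)$-vector. The function $z\mapsto R'(\epsilon+zw,\overline{\epsilon+zw},\epsilon+zw,\overline{\epsilon+zw})$ is non-negative and vanishes at $z=0$. Its mean on the circle $|z|=r$ is $4r^2R'(\epsilon,\bar\epsilon,w,\bar w)+O(r^4)$. Hence $R'(\epsilon,\bar\epsilon,w,\bar w)\ge0$, and we take the trace in $w$.
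\end{proof}

We refer to \cite{BG08} for Sasakian geometry. With our sign for $\Phi$, an almost contact metric structure $(g_N,\xi_N,\eta,\Phi)$ is Sasakian if and only if
\begin{equation}\label{eq-sas}
(\nabla_w\Phi)w'=\eta(w')w-g_N(w,w')\xi_N.
\end{equation}
In this case $g_N=\eta^2+g^T$ and $d\eta=2g_N(\Phi\cdot,\cdot)$. For a unit vector $e\in\ker\eta$, the plane spanned by $e$ and $\Phi e$ has sectional curvature $H^T(e)-3$.

On $X_N$ we have $J\partial_t=e^{-2t}\xi_N$, and $J=\Phi$ on $\ker\eta$. In the coordinate $\log r=-e^{-2t}/2$, this is the complex structure of the K\"ahler cone over $N$. Thus \eqref{eq-cusp} is a K\"ahler structure.

\begin{lemm}\label{cusp-lem}
We have $\lambda(X_N)\ge n^2$. If $e$ is a unit tangent vector of $X_N$ and $e_h$ is its component orthogonal to $\partial_t$ and $J\partial_t$, then
\begin{equation}\label{eq-H}
H(e)=-4+e^{-2t}\,|e_h|^4\,H^T(e_h).
\end{equation}
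\end{lemm}

\begin{proof}
Put $\theta:=e^{2t}\eta=\ip{J\partial_t}{\cdot}$. Then $S:=\nabla^2t=\frac12\partial_tg=g-dt^2+\theta^2$, and so $\Delta t=2n$. For $f\in C_c^\infty(X_N)$ we get
$$
2n\int f^2=-2\int f\ip{\nabla f}{\nabla t}\le2\|f\|_{L^2}\|\nabla f\|_{L^2},
$$
which proves the first claim.

Since $\nabla\partial_t=S$ and $\nabla(J\partial_t)=JS$, the tensor $R(w,w')\partial_t=(\nabla_wS)w'-(\nabla_{w'}S)w$ is a universal expression in $g$, $J$, and $\partial_t$. A Busemann function on $\mathbb{CH}^n$ has a Hessian of the same form. Hence $R-R_0$ annihilates $\partial_t$ and $J\partial_t$, and it suffices to prove \eqref{eq-H} for $e=e_h$. The level set $\{t\}\times N$ is Sasakian with transverse metric $e^{2t}g^T$, and its shape operator is the identity on $\ker\eta$. The Gauss equation gives $H(e)=(e^{-2t}H^T(e)-3)-1$.
\end{proof}

\subsection{$p$-harmonic functions}\label{subsec2-2}

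Let $p\ge2$. A function $u\in W^{1,p}_{\rm loc}$ is \emph{$p$-harmonic} if $\dv(|\nabla u|^{p-2}\nabla u)=0$ weakly. We use the following local facts.
\begin{itemize}
\item A $p$-harmonic function is of class $C^{1,\alpha}$, with interior estimates in terms of $\sup|u|$ (see \cite{DiB83,Tol84}). By Schauder theory it is smooth on $\{\nabla u\ne0\}$. Thus a locally bounded sequence of $p$-harmonic functions has a subsequence converging in $C^1_{\rm loc}$, and the convergence is smooth where the limit has non-zero gradient.
\item Non-negative $p$-harmonic functions satisfy the Harnack inequality (see \cite{Tru67}).
\end{itemize}
Expressions containing $\nabla^2u$ are set equal to zero on $\{\nabla u=0\}$. The next lemma, which is standard, allows us to ignore this set when we integrate by parts.

\begin{lemm}\label{reg-lem}
Let $u$ be $p$-harmonic on an open set $U$, and put $W:=|\nabla u|$. Then $W^{p-2}|\nabla^2u|^2\in L^1_{\rm loc}(U)$. Moreover, let $Y$ be a smooth vector field on $\{W>0\}$ such that, on each compact subset of $U$,
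$$
|Y|\le CW^{p-1}(|\nabla^2u|+1),\qquad|\dv Y|\le CW^{p-2}(|\nabla^2u|^2+1).
$$
Then $\int f\dv Y=-\int\ip{\nabla f}{Y}$ for every Lipschitz function $f$ with compact support in $U$.
\end{lemm}

\begin{proof}
Put $V:=\nabla u$, $S:=\nabla V$, $\nu:=V/W$, and $G:=W^{p-2}(SV-(\Delta u)V)$. We have $\nabla W=S\nu$ and $\Delta u=-(p-2)\ip{S\nu}{\nu}$. Hence
$$
\dv G=W^{p-2}\big(|S|^2+(p-2)|S\nu|^2+\Ric(V,V)\big),\qquad\ip{\nabla W}{G}\ge0,
$$
and $|G|\le(p-1)W^{p-1}|S|$. Let $\chi$ be a smooth non-decreasing function which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Integrate $\dv G$ against $f^2\chi(W/\delta)$. The term containing $\chi'$ has a favorable sign, so the Cauchy--Schwarz inequality bounds $\int f^2\chi(W/\delta)W^{p-2}|S|^2$ independently of $\delta$. This proves the first claim.

For the second claim, integrate $\dv Y$ against $f\chi(W/\delta)$. The term containing $\chi'$ is at most a constant times the integral of $W^{p-2}(|S|^2+1)$ over $\{\delta<W<2\delta\}\cap\operatorname{supp}f$, and this tends to $0$ with $\delta$.
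\end{proof}

Suppose that $X$ is complete and $\lambda(X)\ge n^2$. Applying the definition of $\lambda(X)$ to $|f|^{p/2}$ and using H\"older's inequality, we obtain
\begin{equation}\label{eq-spec}
\Lambda\Big(\frac{2n}{p}\Big)^p\int_X|f|^p\le\int_X|\nabla f|^p,\qquad\Lambda:=\Big(\frac{\lambda(X)}{n^2}\Big)^{p/2}\ge1.
\end{equation}
By means of the cut-off functions $\psi_R$, this inequality extends to all $f\in W^{1,p}(X)$. In particular $X$ has infinite volume, and $\|\nabla f\|_{L^p}$ is an equivalent norm on $W^{1,p}(X)$.

\section{Proof of the main result}\label{sec3}

We first derive a Bochner formula in which the only curvature term is $H$ (Theorem \ref{key-thm}). We then combine it with \eqref{eq-spec} in such a way that all the terms have the same sign (Theorem \ref{int-thm}). Applied to suitable $p$-harmonic functions, the resulting estimate gives Theorem \ref{main-thm}. Lemma \ref{min-lem} finally controls the part of the Hessian that the formula does not see, and this gives Theorem \ref{mainn-thm}.

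Put $m:=n-1\ge1$. Let $v$ be a smooth function with $V:=\nabla v\ne0$, and set
$$
W:=|V|,\quad\nu:=V/W,\quad\xi:=J\nu,\quad S:=\nabla V,\quad P:=\tfrac12(S-JSJ).
$$
Let $\mathcal D$ be the orthogonal complement of $\nu$ and $\xi$. We define functions $x,y,\tau,\ell$ and vectors $A,B\in\mathcal D$ by
$$
S\nu=x\nu+\tau\xi+A,\qquad S\xi=\tau\nu+y\xi+JB,\qquad\Delta v=x+y+\ell.
$$
Then $\nabla W=S\nu$. The endomorphism $P$ commutes with $J$, and
\begin{equation}\label{eq-P}
2P\nu=(x+y)\nu+A+B.
\end{equation}
The $\mathcal D$-block of $P$ has trace $\ell$, and we denote its trace-free part by $P_0$. Consider the vector fields
$$
Z_1:=W(\tau\xi-y\nu),\qquad Z_2:=2PV-(\Delta v)V=W(A+B-\ell\nu).
$$

\begin{lemm}\label{div-lem}
We have $\dv Z_2=2|P|^2-(\Delta v)^2$. For every real number $p$,
\begin{align}
\frac{\dv(W^{p-2}Z_1)}{W^{p-2}}&=W^2H(\nu)+p(\tau^2-xy)+|B|^2-3\ip AB-y\ell,\label{eq-Z1}\\
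\frac{\dv(W^{p-2}Z_2)}{W^{p-2}}&=p|A|^2+(p+2)\ip AB+2|B|^2+2|P_0|^2\notag\\
&\qquad-\Big(1-\frac1m\Big)\ell^2-2y\ell-px\ell.\label{eq-Z2}
\end{align}
\end{lemm}

\begin{proof}
We have $W^2Z_1=\ip{SV}{JV}JV-\ip{SJV}{JV}V$ and $\dv(JV)=\operatorname{tr}(JS)=0$. In the divergence of $W^2Z_1$, the third derivatives of $v$ occur only in the term
$$
W^3\ip{(\nabla_\xi S)\nu-(\nabla_\nu S)\xi}{\xi}=W^3\ip{R(\xi,\nu)V}{\xi}=W^4H(\nu).
$$
Since $\ip{JS\nu}{S\xi}=xy-\tau^2+\ip AB$, we obtain
\begin{align*}
\dv(W^2Z_1)&=W^4H(\nu)+W^2\big(|S\xi|^2-3\ip{JS\nu}{S\xi}-y\Delta v\big)\\
&=W^4H(\nu)+W^2\big(4(\tau^2-xy)+|B|^2-3\ip AB-y\ell\big).
\end{align*}
Together with $\ip{\nabla W}{Z_1}=W(\tau^2-xy)$, this gives \eqref{eq-Z1}.

The $(1,1)$-form $\ip{JP\cdot}{\cdot}$ is a constant multiple of $\sqrt{-1}\partial\bar\partial v$. It is closed, and hence $\dv P=\frac12\nabla\Delta v$. As $\ip PS=|P|^2$, we get $\dv Z_2=2|P|^2-(\Delta v)^2$. By \eqref{eq-P},
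$$
2|P|^2=(x+y)^2+2|A+B|^2+\frac{\ell^2}{m}+2|P_0|^2.
$$
Together with $\ip{\nabla W}{Z_2}=W(\ip A{A+B}-x\ell)$, this gives \eqref{eq-Z2}.
\end{proof}

From now on we fix
$$
p:=2n+1,\qquad\kappa:=2/n\le1,\qquad a:=y+2W^2,\qquad b:=\ell+2mW^2.
$$
We define
\begin{align*}
\Q:={}&p\tau^2+2\kappa|P_0|^2+q_1+q_2,\\
q_1:={}&(4+\kappa)|A|^2+(1+3\kappa)\ip AB+(1+2\kappa)|B|^2,\\
q_2:={}&\Big(1+\frac\kappa4\Big)a^2-\frac{\kappa(3-\kappa)}4\,ab+\Big(\frac{\kappa^2}4+\frac\kappa m\Big)b^2.
\end{align*}
The form $q_1$ is positive definite because $(1+3\kappa)^2\le16<4(4+\kappa)(1+2\kappa)$. The form $q_2$ is positive definite because $(3\kappa/4)^2<\kappa^2$. Thus $\Q$ is a positive definite quadratic form in $(\tau,P_0,A,B,a,b)$.

\begin{theo}\label{key-thm}
Suppose that $e^v$ is $p$-harmonic. On $\{W>0\}$, the vector field
$$
Y:=e^{2nv}W^{p-1}\Big(\tau\xi+\kappa(A+B)-\big(a+\kappa b+(1+\kappa)W^2\big)\nu\Big)
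$$
satisfies
$$
\dv Y=e^{2nv}W^{p-2}\big(W^2H(\nu)+4W^4+\Q\big).
$$
If $W\equiv1$ and $\Q\equiv0$, then $-v$ is a unit potential.
\end{theo}

\begin{proof}
Put $s:=W^2$. The equation for $v$ is $\dv(e^{2nv}W^{p-2}V)=0$. Expanded, it reads $2nx+y+\ell+2ns=0$, that is,
\begin{equation}\label{eq-ab}
a+b+2nx=0.
\end{equation}
Since $1+\kappa m=3-\kappa$, we have $y+\kappa\ell=a+\kappa b-2(3-\kappa)s$. Hence
$$
Y=e^{2nv}W^{p-2}\big(Z_1+\kappa Z_2+(\kappa-7)sV\big).
$$
We use Lemma \ref{div-lem}, together with
$$
\ip V{Z_1+\kappa Z_2}=-s(y+\kappa\ell),\qquad\ip{\nabla s}V=2sx,\qquad\kappa p=4+\kappa.
$$
This gives
$$
\frac{\dv Y}{e^{2nv}W^{p-2}}=sH(\nu)+p\tau^2+2\kappa|P_0|^2+q_1+F,
$$
where
$$
F:=-(px+2ns)(y+\kappa\ell)-(1+2\kappa)y\ell-\kappa\Big(1-\frac1m\Big)\ell^2+2(\kappa-7)sx.
$$
Substitute $y=a-2s$ and $\ell=b-2ms$, and use $\kappa n=2$.
\begin{itemize}
\item The coefficient of $s^2$ is $4n(1+\kappa m)-4m(1+2\kappa)-4\kappa m(m-1)=4$.
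\item The coefficients of $sa$ and $sb$ are both $4\kappa m-2$.
\item The coefficient of $sx$ is $2p(3-\kappa)+2(\kappa-7)=12n-16=2n(4\kappa m-2)$.
\end{itemize}
By \eqref{eq-ab}, the terms linear in $s$ therefore cancel. The remaining terms are
$$
-px(a+\kappa b)-(1+2\kappa)ab-\kappa\Big(1-\frac1m\Big)b^2.
$$
Their sum is $q_2$, because $-px=(1+\kappa/4)(a+b)$ by \eqref{eq-ab}. Thus $F=4s^2+q_2$, which proves the formula.

If $W\equiv1$ and $\Q\equiv0$, then $x=0$, $y=-2$, $\ell=-2m$, $A=B=0$, and $P_0=0$. By \eqref{eq-P} we get $P=-\mathrm{Id}$.
\end{proof}

We now integrate this formula. Set
$$
d\sigma:=e^{2nv}dV,\qquad T:=W^{p-2}\Q,\qquad\Psi:=4W^{p+2}-\Big(4+\frac8p\Big)W^p+\frac8p.
$$
As a function of $W$, the polynomial $\Psi$ vanishes at $1$ and has derivative $4(p+2)W^{p-1}(W^2-1)$. Hence there is a constant $c_0>0$ such that
\begin{equation}\label{eq-Psi}
\Psi\ge c_0(W-1)^2(1+W)^p\qquad\text{for all }W\ge0.
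\end{equation}

\begin{theo}\label{int-thm}
Let $X$ be complete with $H\ge-4$, and suppose that \eqref{eq-spec} holds with some $\Lambda\ge1$. Let $e^v\in W^{1,p}_{\rm loc}(X)$ be positive, continuous, and $p$-harmonic outside a compact set $K$. Assume the following.
\begin{itemize}
\item[(i)] $\Vol\{v>t\}<\infty$ for every $t\in\R$.
\item[(ii)] The push-forward of $W^pd\sigma$ by $v$ is $c\,dt$ on an interval $I$, where $c>0$. Here $I=\R$ if $K=\emptyset$, and $I=(-\infty,0)$ otherwise.
\end{itemize}
Let $\zeta:X\to[0,1]$ be a smooth function which vanishes near $K$ and equals $1$ outside a compact set, with $\zeta\equiv1$ if $K=\emptyset$. Then
$$
\Lambda=1,\qquad\sigma(X)=\infty,\qquad\int_X\zeta\,(T+\Psi)\,d\sigma<\infty.
$$
If $K=\emptyset$, then $W\equiv1$ and $\Q\equiv0$.
\end{theo}

\begin{proof}
For small $\e>0$, put $\varphi(t):=\exp(-\e\sqrt{1+t^2})$ and $\rho:=\zeta\varphi(v)$. Then $|\varphi'|\le\e\varphi$, and (ii) gives
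\begin{equation}\label{eq-mass}
\int_X\varphi(v)W^pd\sigma\le2c/\e.
\end{equation}
Constants $C$ are independent of $\e$ and $R$. We write $\mathcal E$ for any quantity whose absolute value is at most $C\e$ if $K=\emptyset$, and at most $C$ otherwise. For instance, $\int_I\varphi'\,dt=\mathcal E$.

\smallskip\noindent\emph{Step 1: the spectral inequality.}
Put $f:=(e^{2nv}\varphi(v))^{1/p}$. Then
$$
|\nabla f|^pdV=\Big(\frac{2n}p\Big)^p\Big(1+\frac{\varphi'(v)}{2n\varphi(v)}\Big)^p\varphi(v)W^pd\sigma.
$$
Let $\beta_j$ be a cut-off function on $\R$ with compact support, equal to $1$ on $[-j,j]$, and with $|\beta_j'|\le1$. By (i) and (ii), the function $\beta_j(v)f$ belongs to $W^{1,p}(X)$, and its energy converges to that of $f$. By Fatou's lemma, \eqref{eq-spec} holds for $f$. Using (ii) again, we get
$$
\Lambda\int_X\varphi(v)\,d\sigma\le c\int_I\Big(\varphi+\frac p{2n}\varphi'+C\e^2\varphi\Big)dt=\int_X\varphi(v)W^pd\sigma+\mathcal E.
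$$
Since $1-\zeta$ has compact support, it follows that
\begin{equation}\label{eq-step1}
\int_X\rho\,(\Lambda-W^p)\,d\sigma\le\mathcal E.
\end{equation}

\smallskip\noindent\emph{Step 2: the Bochner formula.}
Theorem \ref{key-thm} and $H\ge-4$ give
$$
\dv Y\ge e^{2nv}(T+4W^{p+2}-4W^p).
$$
Lemma \ref{reg-lem}, applied to $u=e^v$, allows us to integrate $\dv Y$ against $\rho\psi_R^2$. The term containing $\nabla\zeta$ is of type $\mathcal E$, and we obtain
\begin{align*}
\int_X\rho\psi_R^2(T+4W^{p+2}-4W^p)\,d\sigma\le{}&\int_X\zeta\psi_R^2\,\varphi'(v)W^p\big(a+\kappa b+(1+\kappa)W^2\big)d\sigma\\
&-2\int_X\rho\psi_R\ip{\nabla\psi_R}Y+\mathcal E.
\end{align*}
Put $M_R:=\int_X\rho\psi_R^2(T+W^{p+2})\,d\sigma$, which is finite. As $\Q$ is positive definite, we have
$$
|Y|\le Ce^{2nv}W^{p/2}(T+W^{p+2})^{1/2}.
$$
The first term on the right-hand side is thus at most $C\e M_R$. By \eqref{eq-mass}, the second is at most $CR^{-1}(M_R/\e)^{1/2}$ in absolute value. For small $\e$, we conclude that $M_R\le C/\e$ for all $R$. Hence
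\begin{equation}\label{eq-fin}
\int_X\rho\,(T+W^{p+2})\,d\sigma\le C/\e,
\end{equation}
and we may let $R\to\infty$.

Write $W^2=1+(W^2-1)$ in the first term, and note that $\int_X\zeta\varphi'(v)W^pd\sigma=\mathcal E$ by (ii). We find
\begin{equation}\label{eq-step2}
\int_X\rho\,(T+4W^{p+2}-4W^p)\,d\sigma\le C\e\int_X\rho\,W^p\big(\sqrt\Q+|W^2-1|\big)d\sigma+\mathcal E.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
By \eqref{eq-Psi} and the Cauchy--Schwarz inequality,
$$
C\e\,W^p\big(\sqrt\Q+|W^2-1|\big)\le\tfrac12(T+\Psi)+C'\e^2(W^p+W^{p+2}).
$$
By \eqref{eq-mass} and \eqref{eq-fin}, the integral of the last term against $\rho\,d\sigma$ is $O(\e)$. Now add $8/p$ times \eqref{eq-step1} to \eqref{eq-step2}. All the integrals are finite, and we obtain
$$
\int_X\rho\Big(\tfrac12(T+\Psi)+\frac8p(\Lambda-1)\Big)d\sigma\le\mathcal E.
$$
As $\e$ decreases to $0$, the function $\rho$ increases to $\zeta$. Therefore $\int_X\zeta(T+\Psi+\Lambda-1)\,d\sigma$ is finite, and it is zero if $K=\emptyset$.

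On the other hand, $\int_X\zeta W^pd\sigma=\infty$ by (ii), and $W^p\le C(\Psi+1)$. Hence $\int_X\zeta\,d\sigma=\infty$, which forces $\Lambda=1$. If $K=\emptyset$, then $\Psi\equiv0$ gives $W\equiv1$, and then $T\equiv0$ gives $\Q\equiv0$.
\end{proof}

To apply Theorem \ref{int-thm} to manifolds with several ends, we need an end of finite volume. The next lemma provides one.

\begin{lemm}\label{end-lem}
Let $X$ be complete with $H\ge-4$ and $\lambda(X)>2$. Then the complement of a compact set has at most one component of infinite volume.
\end{lemm}

\begin{proof}
Suppose that there are two such components. Let $\chi$ be a smooth function which vanishes outside one of them and equals $1$ on it outside a compact set. Since $\lambda(X)>0$, the Dirichlet energy has a minimizer $h$ in $\chi+W^{1,2}(X)$. The function $h$ is harmonic. It is not constant, because $h-\chi\in L^2$ and both $\{\chi=0\}$ and $\{\chi=1\}$ have infinite volume.

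Apply Lemma \ref{div-lem} to $h$. We have $\dv Z_2=2|P|^2$, $|Z_2|\le2W|P|$, and $W\in L^2$. Integrating against $\psi_R^2$ and letting $R\to\infty$, we get $P=0$; this is the argument of \cite{Gro91,Li90}. Hence $y=-x$, $B=-A$, and $\ell=0$. Formula \eqref{eq-Z1} with exponent $2$ becomes
$$
\dv Z_1=W^2H(\nu)+2(\tau^2+x^2)+4|A|^2\ge-4W^2+2|\nabla W|^2,
$$
and $|Z_1|\le W|\nabla W|$. We integrate against $\psi_R^2$ by Lemma \ref{reg-lem} and let $R\to\infty$. This gives $\int|\nabla W|^2\le2\int W^2$, so $\lambda(X)\le2$, a contradiction.
\end{proof}

\begin{theo}[=Theorem \ref{main-thm}]
Let $X$ be a complete K\"ahler manifold of dimension $n\ge2$ with $H\ge-4$ and $\lambda(X)\ge n^2$. Then $\lambda(X)=n^2$. If moreover $X$ is a Galois cover of a compact K\"ahler manifold, or is disconnected at infinity, then $X$ has a unit potential.
\end{theo}

\begin{proof}
Since $p>2n$, functions in $W^{1,p}(X)$ are continuous. Let $L\subset X$ be a non-empty closed set on which some function in $W^{1,p}(X)$ equals $1$. By \eqref{eq-spec}, the energy $\int|\nabla w|^p$ has a minimizer $w_L$ among all such functions. It is non-constant, takes values in $[0,1]$, and satisfies
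\begin{equation}\label{eq-EL}
\int_X|\nabla w_L|^{p-2}\ip{\nabla w_L}{\nabla f}=0\quad\text{for every $f\in W^{1,p}(X)$ vanishing on }L.
\end{equation}
Take $f=\Theta(w_L)$ with $\Theta\in C_c^1(0,1)$. We see that the push-forward of $|\nabla w_L|^pdV$ by $w_L$ is a positive multiple of the Lebesgue measure on $(0,1)$.

Note also that $W^pd\sigma=u^{-1}|\nabla u|^pdV$ for $u=e^v$. Hence condition (ii) of Theorem \ref{int-thm} says that the push-forward of $|\nabla u|^pdV$ by $u$ is a positive multiple of the Lebesgue measure on $\exp(I)$.

\smallskip\noindent\emph{Step 1: the upper bound.}
Let $K$ be a small closed geodesic ball, and put $u:=w_K$. Since $X\setminus K$ is connected, the Harnack inequality gives $u>0$. The function $v:=\log u$ satisfies (i) because $u\in L^p$, and it satisfies (ii) by the above discussion. Theorem \ref{int-thm} gives $\Lambda=1$, that is, $\lambda(X)=n^2$.

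\smallskip\noindent\emph{Step 2: Galois covers.}
We keep the function $v$ of Step 1. The volumes of the balls $B(z,j)$ are bounded independently of $z\in X$. By Fubini's theorem and Theorem \ref{int-thm},
$$
\int_X\Big(\int_{B(z,j)}\zeta(T+\Psi)\,d\sigma\Big)dV(z)<\infty.
$$
On the other hand, the integral of $e^{2nv}$ over the complement of any compact set is infinite. Hence there is a point $z_j$ such that $\zeta=1$ on $B(z_j,j)$ and
$$
\int_{B(z_j,j)}(T+\Psi)\,e^{2n(v-v(z_j))}dV\le1/j.
$$
Choose deck transformations $\gamma_j$ such that the points $\gamma_j^{-1}(z_j)$ lie in a fixed compact set, and put $v_j:=v\circ\gamma_j-v(z_j)$. The functions $e^{v_j}$ are positive and $p$-harmonic on balls that exhaust $X$, and they equal $1$ at the centers. By the facts in subsection \ref{subsec2-2}, a subsequence of $v_j$ converges in $C^1_{\rm loc}(X)$ to a function $v_\infty$ such that $e^{v_\infty}$ is $p$-harmonic.

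The limit satisfies $\Psi\equiv0$, so $|\nabla v_\infty|\equiv1$. The convergence is therefore smooth, and the limit also satisfies $\Q\equiv0$. By Theorem \ref{key-thm}, $-v_\infty$ is a unit potential.

\smallskip\noindent\emph{Step 3: manifolds disconnected at infinity.}
As $n^2>2$, Lemma \ref{end-lem} shows that the complement of some compact set has an unbounded component $E$ of finite volume. Let $\chi$ be a smooth function which vanishes outside $E$ and equals $1$ on $E$ outside a compact set. Then $\chi\in W^{1,p}(X)$. Fix $o\in X$, and put $L_j:=E\setminus B(o,j)$ for large $j$.

Define $u_j:=c_jw_{L_j}$, where $c_j>0$ is chosen so that the push-forward of $|\nabla u_j|^pdV$ by $u_j$ is the Lebesgue measure on $(0,c_j)$. For every $k>0$, the function $\min(u_j,k)$ has energy at most $k$. By \eqref{eq-spec},
\begin{equation}\label{eq-trunc}
\|\min(u_j,k)\|^p_{W^{1,p}(X)}\le Ck,\qquad\Vol\{u_j\ge k\}\le Ck^{1-p}.
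\end{equation}
Let $k$ be the maximum of $u_j$ on a given compact set. Morrey's inequality and \eqref{eq-trunc} give $k\le C'k^{1/p}$, with $C'$ independent of $j$. Thus the $u_j$ are locally uniformly bounded, and a subsequence converges in $C^1_{\rm loc}(X)$ to a $p$-harmonic function $u\ge0$ on $X$.

Taking $f=\chi-w_{L_j}$ in \eqref{eq-EL}, we get
$$
\int_X|\nabla u_j|^{p-2}\ip{\nabla u_j}{\nabla\chi}=c_j^{-1}\int_X|\nabla u_j|^p=1.
$$
Since $\nabla\chi$ has compact support, $u$ is not constant. Hence $u>0$. By Fatou's lemma,
$$
\int_{\{u<k\}}|\nabla u|^p\le k,\qquad\Vol\{u>k\}\le Ck^{1-p}.
$$
For $\Theta\in C_c^1(0,\infty)$, these bounds show that $\Theta(u)\in W^{1,p}(X)$. They also allow us to test the equation for $u$ with $\psi_R\Theta(u)$ and to let $R\to\infty$. We obtain $\int_X\Theta'(u)|\nabla u|^p=0$. So the push-forward of $|\nabla u|^pdV$ by $u$ is a positive multiple of the Lebesgue measure on $(0,\infty)$.

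Thus $v:=\log u$ satisfies the assumptions of Theorem \ref{int-thm} with $K=\emptyset$. By Theorems \ref{int-thm} and \ref{key-thm}, $-v$ is a unit potential.
\end{proof}

We turn to the geometric part.

\begin{theo}[=Theorem \ref{mainn-thm}]
A complete K\"ahler manifold of dimension $n\ge2$ with $H\ge-4$ and with a unit potential is biholomorphic and isometric to $X_N$ for a complete Sasakian manifold $N$ with $H^T\ge0$.
\end{theo}

\begin{proof}
Let $t$ be a unit potential on $X$. We use the notation of Lemma \ref{div-lem} for the function $t$. Then $S\nu=0$ and $P=\mathrm{Id}$. By \eqref{eq-P}, we have $S\xi=2\xi$, $\Delta t=2n$, and $\ell=2m$. The subspace $\mathcal D$ is preserved by $S$, and $S|_{\mathcal D}=\mathrm{Id}+S_0$, where $S_0$ anti-commutes with $J$.

Since $Z_1=-2\nu$, formula \eqref{eq-Z1} reads $-4n=H(\nu)-4m$. Hence $H(\nu)=-4$, that is, $\nu$ is a minimizer of $H$. Lemma \ref{min-lem} and the ordinary Bochner formula now give
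$$
0=\tfrac12\Delta|\nabla t|^2=|S|^2+\Ric(\nu,\nu)=2(n+1)+|S_0|^2+\Ric(\nu,\nu)\ge|S_0|^2.
$$
Therefore, with $\theta:=\ip\xi\cdot$, we have
\begin{equation}\label{eq-hess}
\nabla^2t=g-dt^2+\theta^2,\qquad d\theta=2\ip{JP\cdot}{\cdot}=2\omega.
\end{equation}

The flow of $\nu$ is complete, and it identifies $X$ with $\R\times N$, where $N:=\{t=0\}$. By \eqref{eq-hess}, the Lie derivatives along $\nu$ satisfy
$$
\mathcal L_\nu\theta=2\theta,\qquad\mathcal L_\nu(g-dt^2-\theta^2)=2(g-dt^2-\theta^2).
$$
Hence $g$ and $\omega$ have the form \eqref{eq-cusp}, with $\eta:=\theta|_N$.

Let $\Phi$ be the tangential part of $J$ on $N$. The shape operator of $N$ is $S=\mathrm{Id}+\eta\otimes\xi$. From $\nabla J=0$ we get
$$
(\nabla^N_w\Phi)w'=\eta(w')Sw-\ip{Sw}{w'}\xi=\eta(w')w-\ip w{w'}\xi.
$$
This is \eqref{eq-sas}, so $N$ is Sasakian. It is complete because it is closed in $X$. Finally, $H^T\ge0$ follows from \eqref{eq-H} and $H\ge-4$.
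\end{proof}

The main theorem follows by putting these results together.

\begin{proof}[Proof of Theorem \ref{m-thm}]
Statement (1) is contained in Theorem \ref{main-thm}. In the situations of (2) and (3), Theorems \ref{main-thm} and \ref{mainn-thm} show that $X=X_N$ with $H^T\ge0$.

In (2), the curvature of $X$ is bounded. Letting $t\to-\infty$ in \eqref{eq-H}, we obtain $H^T\equiv0$, and hence $H\equiv-4$.

In (3), the manifold $N$ is compact, because the product of $\R$ with a connected non-compact manifold has only one end. Conversely, let $N$ be a compact Sasakian manifold with $H^T\ge0$. Then $X_N$ has two ends, and Lemma \ref{cusp-lem} gives $H\ge-4$ and $\lambda(X_N)\ge n^2$. Equality holds by (1).
\end{proof}

\begin{rem}\label{rem-ex}
Every Hodge metric with $H\ge0$ gives, after scaling, a Sasakian circle bundle $N$ with $H^T\ge0$. Thus the manifolds of \cite{Mat22} reappear as bases of the extremal cusps. For example, take Hitchin's Hodge metric with $H>0$ on the Hirzebruch surface $\mathbb F_k$ with $k\ge3$ (see \cite{Hit75}). Since $-K_{\mathbb F_k}$ is not nef, this metric has a direction of negative Ricci curvature. By \eqref{eq-H}, the Ricci curvature of $X_N$ in this direction tends to $-\infty$ as $t\to-\infty$.
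\end{rem}

\begin{rem}
The upper bound uses only \eqref{eq-spec} with $p=2n+1$. For $1\le q\le2n+1$, let $\lambda_q(X)$ be the infimum of $\int|\nabla f|^q/\int|f|^q$ over $f\in C_c^\infty(X)$. By H\"older's inequality, $\lambda_q(X)>(2n/q)^q$ would give \eqref{eq-spec} with $\Lambda>1$. Hence $H\ge-4$ implies $\lambda_q(X)\le(2n/q)^q$ in this range.

We do not classify the extremal manifolds that have one end and do not cover a compact manifold. They include $X_N$ for non-compact $N$ with $H^T\ge0$ and $H^T\not\equiv0$.
\end{rem}

\end{document}
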